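\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the local circular law for the product\\
of a deterministic matrix with a random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a deterministic $N\times M$ matrix and $X$ an $M\times N$ matrix with independent
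centered entries of variance $(N\wedge M)^{-1}$. Xi, Yang and Yin proved a local circular law for
$TX$ away from the unit circle. We give a short, self-contained proof which uses neither resolvents
nor a least singular value theorem. We compare $|\det(TX-z)|^2$ directly with its expectation,
which is explicit, by exposing the columns of $X$ in a greedy order. The proof reaches the optimal
scale $(N\wedge M)^{-1/2+\epsilon}$ at every point, including the unit circle. It needs no condition
on third moments and no regularity condition on the limiting singular value density.
\end{abstract}

\section{Introduction}

\noindent{\bf Local circular laws.}
The circular law was found by Ginibre \cite{Gin} for Gaussian matrices. Girko \cite{Gir} proposed
to reach general entries through the singular values of the shifted matrix $X-z$. This program was
carried out by Bai \cite{Bai} and completed, under a second moment assumption, in \cite{TVK}.
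Bourgade, Yau and Yin \cite{BYY,BYY2,Yin} showed that the law holds down to the scale
$N^{-1/2+\epsilon}$; see also Tao and Vu \cite{TVloc}. Local laws are now known for matrices with a
variance profile \cite{AEK}, for matrices with decaying correlations \cite{AK}, and for the single
ring ensemble \cite{BES}. All of these proofs combine a local law for the resolvent of a
Hermitization with a lower bound on the least singular value.

Xi, Yang and Yin \cite{XYY} treated the product $TX$, whose entries are dependent. Their theorem
holds away from the unit circle, under regularity conditions on the limiting singular value density
of $TX-z$. It reaches the scale $N^{-1/4+\epsilon}$ in general, and $N^{-1/2+\epsilon}$ if $|z|>1$
or if the third moments vanish. The proof requires a stability analysis of self-consistent equations,
entrywise and anisotropic local laws, fluctuation averaging and a comparison with the Gaussian case.
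In the square case without densities it also uses the invertibility theorems of \cite{RV,TVcirc}.
The purpose of this paper is to prove that theorem, in a stronger form, without any of these steps.
Beyond linear algebra and elementary facts on subharmonic functions, the only result we quote is
Burkholder's inequality.

\vspace{5pt}

\noindent{\bf Basic ideas.}
Suppose $N\le M$ and let $P(z)=\det(TX-z)$. As in \cite{TVloc}, it is enough to determine
$\log|P(z)|^2$ up to an error $N^\epsilon$. The second moment $\E|P(z)|^2$ is an explicit
one-dimensional integral, and Markov's inequality gives the upper bound. The lower bound takes two
steps.

(A) We expose the columns of $X$ one at a time and follow the conditional expectation of $|P(z)|^2$.
This martingale is a nonnegative quadratic form in each hidden column, and the operator norm of the
form controls the relative size of the increment. The key point is a one-line bound on the
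\emph{sum} of these norms over the hidden columns. It shows that, when $n$ columns are hidden, one of
them has a relative increment of order at most $n^{-1/2}$. We always expose such a column. The
relative variances then add up to $O(\log N)$, and the martingale stays close to its initial value
until only $N^\epsilon$ columns remain.

(B) For the last columns we allow $z$ to move by a tiny amount. A new column is unlikely to be nearly
dependent on the others at $N^\epsilon$ different values of $z$ at once, because approximate
eigenvectors for distinct eigenvalues are linearly independent. The maximum principle supplies that
many values of $z$ at which the volume built so far is not smaller. This replaces the least singular
value estimate. When the entries have bounded densities, a direct small ball estimate does the same
job.

Several ingredients have precedents. Fyodorov and Khoruzhenko \cite{FK} computed the second moment of
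the characteristic polynomial for unitarily invariant models, observed that it reproduces the
Haagerup--Larsen law \cite{HL}, and asked when logarithm and expectation may be interchanged.
Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} used such moments to find the spectral radius.
The work closest in spirit is that of Han and Song \cite{HS}, who prove global laws for general
variance profiles by comparing the log-determinant with the logarithm of the second moment. Their
comparison has error $o(N)$, rests on a fourth moment estimate and on concentration, and assumes an
anti-concentration condition which excludes atoms. At $z=0$ and $T=I$, step (A) reduces to Girko's
method of perpendiculars, as used by Nguyen and Vu \cite{NV}, who also treat the last rows
separately. Greedy choices guided by conditional expectations of determinants appear in
\cite{DR,MSS}. Counting zeros from an upper bound everywhere and lower bounds at selected points is
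the method of Hager and Sj\"ostrand \cite{HaSj}. To our knowledge, the choice of the order of exposure
in (A) and the argument in (B) are new.

\vspace{5pt}

\noindent{\bf Conventions.}
We write $K=N\wedge M$ and always assume that $K$ is large. The letter $C$ denotes a constant which
may depend on the fixed parameters and may change from line to line; $C_p$ may also depend on $p$.
We use $|v|$ for the Euclidean norm, $\|B\|$ and $\|B\|_{HS}$ for the operator and Hilbert--Schmidt
norms, and $\|\cdot\|_p$ for the norm of $L^p(\Prob)$, where always $2\le p<\infty$. Lebesgue measure
on $\C$ is $dA$. We put $[K]=\{1,\dots,K\}$ and $x^\pm=\max(\pm x,0)$.

\section{The main results}

\subsection{Definition of the model}

The matrix $T$ is deterministic, complex and of size $N\times M$. The matrix $X$ has size $M\times N$
and independent real or complex entries, which need not have the same law.

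\begin{assum}\label{ass}
There is a constant $\tau>0$ such that $\tau\le M/N\le\tau^{-1}$. The entries of $X$ satisfy
\begin{equation}\label{moments}
\E X_{ij}=0,\qquad \E|X_{ij}|^2=K^{-1},\qquad \|\sqrt K X_{ij}\|_p\le C_p\quad\text{for every }p.
\end{equation}
The matrix $\Sigma=TT^*$ has $K$ nonzero eigenvalues $\sigma_1,\dots,\sigma_K$. They lie in
$[\tau,\tau^{-1}]$ and have average $1$.
\end{assum}

For one part of the theorem we also assume that, for some constant $C_0$,
\begin{equation}\label{density}
\sup_{b\in\C}\Prob(|X_{ij}-b|\le t)\le K^{C_0}t\qquad\text{for all }i,j\text{ and all }t>0.
\end{equation}
This holds if the entries have densities, on $\mathbb R$ or on $\C$, bounded by a power of $N$.

The matrix $TX$ has $N-K$ trivial zero eigenvalues. We call the others $\mu_1,\dots,\mu_K$.

\subsection{The main theorem}

Write $\av{g(\sigma)}=K^{-1}\sum_i g(\sigma_i)$. For $s,t\ge0$ define
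\begin{equation}\label{defU}
\phi(s,t)=\av{\log(s+t\sigma)}-t,\qquad U(s)=\max_{t\ge0}\phi(s,t),
\end{equation}
and let $t(s)$ be the maximizer. The limiting density of eigenvalues is $\chi/\pi$, where
\begin{equation}\label{defchi}
\chi(z)=\mathbf 1(|z|<1)\,
\frac{\av{\sigma(s+t\sigma)^{-2}}}{\av{\sigma^2(s+t\sigma)^{-2}}},\qquad s=|z|^2,\quad t=t(s).
\end{equation}

In \cite{XYY} the limit is defined differently. There $\rho_{1c}$ and $\rho_{2c}$ are the densities
on $[0,\infty)$ whose Stieltjes transforms $m_{1}(\omega)$, $m_2(\omega)$ solve, for
$\operatorname{Im}\omega>0$,
\begin{equation}\label{sce}
\frac1{m_2}=-\omega(1+m_1)+\frac{|z|^2}{1+m_1},\qquad
m_1=\av{\sigma\Big[-\omega(1+\sigma m_2)+\frac{|z|^2}{1+m_1}\Big]^{-1}},
\end{equation}
and $\tilde\chi_{\mathbb D}=\frac14\Delta_z\int_0^\infty(\log x)\rho_{2c}(x,z)\,dx$. (In \cite{XYY}
the average is written with $1/N$, which equals $1/K$ in the case $N\le M$ to which the theorem is
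reduced. The Laplacian is written under the integral sign, and is meant in the sense of
distributions.) The following lemma, proved in Appendix \ref{app}, shows that
$\tilde\chi_{\mathbb D}=\chi$. Part (ii) serves only to make this identification.

\begin{lem}\label{lemU}
(i) The function $U$ is continuously differentiable on $[0,\infty)$, with $0\le U'\le\tau^{-1}$ and
$U\ge\log\tau-1$. In the sense of distributions, $\frac14\Delta_z U(|z|^2)=\chi(z)$. On the unit disk,
$\tau\le\chi\le\tau^{-1}$.

(ii) If the Stieltjes transforms of two finite positive measures $\rho_1,\rho_2$ on $[0,\infty)$
solve \eqref{sce}, then $\int\log x\,\rho_2(dx)=U(|z|^2)$.
\end{lem}

\begin{defn}[Stochastic domination]
An event holds \emph{with high probability} if, for every $D>0$, its probability is at least
$1-K^{-D}$ for large $K$. We write $\xi\prec\zeta$ if, for every $\epsilon>0$, we have
$|\xi|\le K^\epsilon\zeta$ with high probability. Both notions are uniform in all parameters that are
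not declared fixed.
\end{defn}

\begin{thm}[Local circular law for $TX$]\label{main}
Suppose Assumption \ref{ass} holds, and fix $C_1,D>0$. Let $|z_0|\le C_1$ and $a\in[0,1/2]$. Let $F$
be a smooth function, possibly depending on $N$, which vanishes for $|z|\ge C_1$. Put
$F_{z_0,a}(z)=K^{2a}F(K^a(z-z_0))$. Then
\begin{equation}\label{maineq}
\frac1K\sum_{j=1}^KF_{z_0,a}(\mu_j)-\frac1\pi\int F_{z_0,a}\,\chi\,dA
\prec K^{-1+2a}\left(\|\Delta F\|_{L^1}+K^{-D}\|\nabla F\|_\infty\right).
\end{equation}
If \eqref{density} holds, the term $K^{-D}\|\nabla F\|_\infty$ can be omitted.
\end{thm}

\noindent{\it Remark 1:}
Theorem 2.6 of \cite{XYY} assumes $\|\nabla F\|_\infty\le N^{C_1}$, and assumes bounded densities
unless $N=M$. With bounded densities, Theorem \ref{main} gives the stronger of its two bounds,
$K^{-1+2a}\|\Delta F\|_{L^1}$, in all cases. Without densities it gives the same bound, for all
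$N\sim M$, as soon as $\|\Delta F\|_{L^1}\ge N^{-C}$ for some constant $C$. This includes every fixed
$F$. The conditions of \cite{XYY} on $|z_0|$, on third moments and on the regularity of $\rho_{1c}$
are not needed. We do not recover the resolvent estimates of \cite{XYY}, which are of independent
interest.

\vspace{5pt}

\noindent{\it Remark 2:}
For discrete entries, a proviso such as $\|\Delta F\|_{L^1}\ge N^{-C}$ has to be understood in
\cite{XYY} as well, since the bound is false without one. Take $T=I$, entries $\pm K^{-1/2}$,
$z_0=1/2$ and $a=1/4$. Let $\Lambda$ be the finite set of all possible values of $K^a(\mu_j-z_0)$ in
the unit disk. Let $g\ge0$ be a mollification of $(\log|z|)^-$ at scale $\delta<1$. Then $\|g\|_{L^1}$
and $\|\Delta g\|_{L^1}$ are bounded, while $g(0)\to\infty$ as $\delta\to0$. Put
$F=c\sum_{\lambda\in\Lambda}g(\cdot-\lambda)$. By Theorem \ref{main} for a fixed bump function, with
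high probability some $K^a(\mu_j-z_0)$ lies in $\Lambda$. The left side of \eqref{maineq} is then at
least $cK^{-1+2a}g(0)-Cc|\Lambda|$, whereas $\|\Delta F\|_{L^1}\le Cc|\Lambda|$. The ratio can be made
arbitrarily large by choosing $\delta$ small. After that, a small $c$ gives
$\|F\|_\infty+\|\nabla F\|_\infty\le1$.

\subsection{The estimate for the log-determinant}

If $N>M$, then $\det(z-TX)=z^{N-M}\det(z-T^{\mathsf T}X^{\mathsf T})$. The pair
$(T^{\mathsf T},X^{\mathsf T})$ satisfies the same assumptions, with the same $\sigma_i$ and with $N$
and $M$ interchanged. From now on we therefore assume that $N=K\le M$, so that $\Sigma$ is invertible.

Let $P(z)=\det(TX-z)$. For $r\ge0$ and $w\in\C$, define
\begin{equation}\label{defL}
\cL_r(w)=\frac1{2\pi}\int_0^{2\pi}\log|P(w+re^{i\theta})|^2\,d\theta
=2\sum_{j=1}^K\log\max(|w-\mu_j|,r),
\end{equation}
and put $h_r(w)=\cL_r(w)-KU(|w|^2)$.

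\begin{thm}[Log-determinant]\label{logdet}
Suppose Assumption \ref{ass} holds and $N\le M$. Fix $R,D\ge1$ and let $r=K^{-D}$. For all fixed
$\epsilon>0$ and $p$, and all large $K$,
\[
\sup_{|w|\le R}\|h_r(w)\|_p\le K^\epsilon .
\]
If \eqref{density} holds, the same is true for $r=0$.
\end{thm}

\subsection{Proof of Theorem \ref{main}}

Let $f(z)=F(K^a(z-z_0))$. It is supported in $|z|\le2C_1$, and
$\|\Delta f\|_{L^1}=\|\Delta F\|_{L^1}$. Take $r=K^{-D-2}$, or $r=0$ if \eqref{density} holds. Let
$f_r(z)$ be the average of $f$ over the circle of radius $r$ about $z$. Since
$\Delta\log|z|=2\pi\delta_0$, formula \eqref{defL} and Lemma \ref{lemU}(i) give
\[
\sum_{j=1}^Kf_r(\mu_j)-\frac K\pi\int f\chi\,dA=\frac1{4\pi}\int\Delta f(w)\,h_r(w)\,dA(w).
\]
By Minkowski's inequality and Theorem \ref{logdet}, the right side has $L^p$ norm at most
$K^\epsilon\|\Delta F\|_{L^1}$, for all fixed $\epsilon$ and $p$. By Markov's inequality it is
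$\prec\|\Delta F\|_{L^1}$. Replacing $f_r$ by $f$ changes the sum by at most
$K^{1+a}r\|\nabla F\|_\infty$. Multiplying by $K^{-1+2a}$ proves the theorem. \qed

\subsection{Outline of the paper}

It remains to prove Theorem \ref{logdet}. Section \ref{sec:tools} contains two elementary tools.
Section \ref{sec:mart} computes the second moment and carries out step (A). Section \ref{sec:last}
carries out step (B) and concludes. Appendix \ref{app} proves Lemma \ref{lemU}.

\section{Basic tools}\label{sec:tools}

Let $V=\Sigma^{-1/2}T$, so that $VV^*=I$, and put
\begin{equation}\label{defY}
Y(z)=VX-z\Sigma^{-1/2},\qquad\text{so that}\qquad |P(z)|^2=\det\Sigma\cdot|\det Y(z)|^2 .
\end{equation}
The columns $\xi_1,\dots,\xi_K$ of $VX$ are independent, centered, and have covariance $K^{-1}I$.

Burkholder's inequality \cite{Bur} states that martingale differences $\eta_k$ satisfy
$\|\sum_k\eta_k\|_p\le C_p\|(\sum_k|\eta_k|^2)^{1/2}\|_p$. By the triangle inequality in $L^{p/2}$,
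it follows that
\begin{equation}\label{burk}
\Big\|\sum_k\eta_k\Big\|_p^2\le C_p\sum_k\|\eta_k\|_p^2 .
\end{equation}

\begin{lem}[Quadratic forms]\label{quad}
Let $Q\ge0$ be a deterministic $K\times K$ matrix, let $b\in\C^K$, and put
$q=(b+\xi_j)^*Q(b+\xi_j)$. Then
\[
\E q=b^*Qb+\frac{\Tr Q}K,\qquad \|q-\E q\|_p^2\le C_p\,\frac{\|Q\|}K\,\E q .
\]
\end{lem}

\begin{proof}
The formula for $\E q$ is immediate. Write $\xi_j=Vx$, $v=V^*Qb$ and $H=V^*QV$. Then
\[
q-\E q=2\re(v^*x)+\sum_i\Big[H_{ii}(|x_i|^2-K^{-1})+2\re\Big(\bar x_i\sum_{k<i}H_{ik}x_k\Big)\Big].
\]
By \eqref{burk} and \eqref{moments}, $\|v^*x\|_p^2\le C_p|v|^2/K$. The brackets are martingale
differences. By independence and the same bound for linear forms, the $i$-th one has squared $L^p$
norm at most $C_pK^{-2}\sum_k|H_{ik}|^2$. Hence
$\|q-\E q\|_p^2\le C_p(|v|^2/K+\|H\|_{HS}^2/K^2)$. Finally, $|v|^2=|Qb|^2\le\|Q\|\,b^*Qb$ and
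$\|H\|_{HS}^2=\|Q\|_{HS}^2\le\|Q\|\Tr Q$.
\end{proof}

Let $B$ be a $K\times K$ matrix with columns $b_j$. For $I\subset[K]$, let $\Gamma_I(B)$ be the Gram
determinant of $(b_i)_{i\in I}$, with $\Gamma_\emptyset=1$. Let $\Pi_I(B)$ be the orthogonal
projection onto the orthogonal complement of these columns. Thus $\Gamma_{[K]}(B)=|\det B|^2$, and the
base times height formula gives
\begin{equation}\label{height}
\Gamma_{I\cup\{j\}}=\Gamma_I\,|\Pi_Ib_j|^2\quad(j\notin I),\qquad\quad
\Gamma_I\Tr\Pi_I=(K-|I|)\,\Gamma_I .
\end{equation}

\section{Exposing the columns}\label{sec:mart}

In this section and the next, $|w|\le R$, $\epsilon\in(0,1/4)$ is fixed, and
$L=\lceil K^\epsilon\rceil$.

\subsection{The conditional second moment}

Put $\alpha_n=n!/K^n$. For a $K\times K$ matrix $B$ and a set $J\subset[K]$, define
\begin{equation}\label{defZ}
Z(B,J)=\sum_{S\subset J}\alpha_{|S|}\,\Gamma_{S^c}(B),\qquad S^c=[K]\setminus S .
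\end{equation}
The next lemma shows that this is the mean of $|\det|^2$ after $\xi_j$ is added to column $j$ for each
$j\in J$. Its last assertion is the key to the paper.

\begin{lem}\label{key}
For $j\in J$, define the nonnegative matrix
\[
Q_j(B,J)=\sum_{S:\ j\in S\subset J}\alpha_{|S|-1}\,\Gamma_{S^c}(B)\,\Pi_{S^c}(B).
\]
Then, for every $\xi\in\C^K$,
\begin{align}
Z(B+\xi e_j^*,J\setminus\{j\})&=(b_j+\xi)^*Q_j(b_j+\xi),\label{key1}\\
b_j^*Q_jb_j+K^{-1}\Tr Q_j&=Z(B,J),\label{key2}\\
\sum_{j\in J}\|Q_j\|&\le K\,Z(B,J).\label{key3}
\end{align}
\end{lem}

\begin{proof}
Write each subset of $J\setminus\{j\}$ as $S\setminus\{j\}$ with $j\in S\subset J$. Its complement is
$S^c\cup\{j\}$, so \eqref{key1} is the first identity in \eqref{height}. Taking $\xi=0$, we see that
$b_j^*Q_jb_j$ is the sum of the terms of \eqref{defZ} with $j\notin S$. By the second identity in
\eqref{height} and the relation $n\alpha_{n-1}=K\alpha_n$, the quantity $K^{-1}\Tr Q_j$ is the sum of
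the terms with $j\in S$. This proves \eqref{key2}. Finally, a projection has norm at most one, and
each $S$ occurs in $|S|$ of the matrices $Q_j$. Hence
\[
\sum_{j\in J}\|Q_j\|\le\sum_{\emptyset\ne S\subset J}|S|\,\alpha_{|S|-1}\Gamma_{S^c}(B)
=K\sum_{\emptyset\ne S\subset J}\alpha_{|S|}\Gamma_{S^c}(B)\le KZ(B,J).\qedhere
\]
\end{proof}

\subsection{The greedy order}

Start with $B_0=-w\Sigma^{-1/2}$ and $J_0=[K]$. For $k=1,\dots,K$, let $j_k$ be the first index in
$J_{k-1}$ which minimizes $\|Q_j(B_{k-1},J_{k-1})\|$, and set
\[
B_k=B_{k-1}+\xi_{j_k}e_{j_k}^*,\qquad J_k=J_{k-1}\setminus\{j_k\},\qquad I_k=\{j_1,\dots,j_k\}.
\]
Let $\cF_k$ be generated by $j_1,\xi_{j_1},\dots,j_k,\xi_{j_k}$. Then $j_k$ is
$\cF_{k-1}$-measurable. The event that $(j_1,\dots,j_k)$ equals a given sequence depends only on the
columns with the first $k-1$ of these indices. Therefore, given $\cF_{k-1}$, the columns $\xi_j$ with
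$j\in J_{k-1}$ are independent and have their original laws.

Put $Z_k=Z(B_k,J_k)$. By \eqref{key1}, \eqref{key2} and Lemma \ref{quad}, $(Z_k)$ is a martingale. It
ends at $Z_K=|\det Y(w)|^2$, so $Z_0=\E|\det Y(w)|^2$.

\begin{lem}[Second moment]\label{second}
For $|w|\le R$ we have
\[
e^{KU(|w|^2)}\le\E|P(w)|^2=Z_0\det\Sigma\le CKe^{KU(|w|^2)}.
\]
\end{lem}

\begin{proof}
Let $s=|w|^2$. We have $\alpha_n=K\int_0^\infty t^ne^{-Kt}dt$. Expansion in principal minors gives
$\sum_St^{|S|}\Gamma_{S^c}(B_0)=\det(B_0^*B_0+t)=\det(s\Sigma^{-1}+t)$. Hence
\[
Z_0\det\Sigma=K\int_0^\infty e^{-Kt}\prod_{i=1}^K(s+t\sigma_i)\,dt=K\int_0^\infty e^{K\phi(s,t)}\,dt .
\]
The lower bound follows from $\phi(s,t(s)+v)\ge U(s)-v$ for $v\ge0$. For the upper bound, Jensen's
inequality and $\av\sigma=1$ give $e^{\phi(s,t)}\le(s+t)e^{-t}$. So the last integral is at most
$(s+1)e^{(K-1)U(s)}$, and $U\ge\log\tau-1$.
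\end{proof}

\begin{prop}[All but $L$ columns]\label{bulk}
With high probability, $\Gamma_{I_{K-L}}(Y(w))\ge e^{-CL}Z_0$.
\end{prop}

\begin{proof}
Let $\eta_k=Z_k/Z_{k-1}-1$ if $Z_{k-1}>0$, and $\eta_k=0$ otherwise. These are martingale differences.
By \eqref{key3} and the choice of $j_k$, we have $\|Q_{j_k}\|\le KZ_{k-1}/(K-k+1)$. Lemma \ref{quad},
applied conditionally on $\cF_{k-1}$, now gives
\begin{equation}\label{incr}
\|\eta_k\|_p^2\le\frac{C_p}{K-k+1}.
\end{equation}
In the following, $k$ ranges over $1,\dots,K-L$. By \eqref{incr} and \eqref{burk},
\[
\Prob\Big(\max_k|\eta_k|>\tfrac12\Big)\le C_pKL^{-p/2},\qquad
\Big\|\sum_k\eta_k\Big\|_p^2+\Big\|\sum_k\eta_k^2\Big\|_p\le C_p\log K .
\]
Here $p$ is arbitrary and $L\ge K^\epsilon$. Since $Z_0>0$ and $\log(1+x)\ge x-x^2$ for $|x|\le1/2$,
we conclude that with high probability
\[
\log\frac{Z_{K-L}}{Z_0}\ge\sum_k(\eta_k-\eta_k^2)\ge-L .
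\]
Let $I=I_{K-L}$ and $J=J_{K-L}$. The columns of $B_{K-L}$ in $I$ are those of $Y(w)$. Its columns in
$J$ are those of $B_0$, and have squared length at most $R^2/\tau$. Since $\alpha_n\le1$ for $n\le K$,
\eqref{height} gives
\[
Z_{K-L}\le\Gamma_I(Y(w))\sum_{S\subset J}(R^2/\tau)^{|J\setminus S|}=(1+R^2/\tau)^L\,\Gamma_I(Y(w)).
\qedhere
\]
\end{proof}

\section{The last columns}\label{sec:last}

Let $y_j(z)$ be the $j$-th column of $Y(z)$, and let $d_j(z)$ be its distance to the span of all the
other columns. By \eqref{height},
\begin{equation}\label{dist}
\Gamma_{I\cup\{j\}}(Y(z))\ge d_j(z)^2\,\Gamma_I(Y(z))\qquad\text{whenever }j\notin I .
\end{equation}

\subsection{One column at many values of $z$}

Put $\widehat X=VX\Sigma^{1/2}$, so that $Y(z)\Sigma^{1/2}=\widehat X-z$. Let $\Omega$ be the event
$\|\widehat X\|\le K/2$. We have $\|\widehat X\|^2\le\tau^{-1}\sum_j|\xi_j|^2$, and by Lemma
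\ref{quad} this sum has $L^p$ norm at most $C_pK$. So $\Omega$ holds with high probability.

\begin{lem}\label{many}
Let $0<\rho\le1$ and $\kappa=(\rho/K)^L$. Let $z_1,\dots,z_L$ have modulus at most $R+1$ and mutual
distances at least $\rho$. Fix $j$, and fix arbitrary values of the columns $\xi_i$, $i\ne j$. Then,
with respect to $\xi_j$, the event
\[
\mathcal E=\Omega\cap\{d_j(z_l)\le\kappa\ \text{ for }l=1,\dots,L\}
\]
has probability at most $C_pL^{-p/2}$.
\end{lem}

\begin{proof}
Choose a unit vector $u_l$ orthogonal to all $y_i(z_l)$ with $i\ne j$. The $K\times L$ matrix
$W=(u_1,\dots,u_L)$ does not depend on $\xi_j$. On $\mathcal E$ we have $|u_l^*y_j(z_l)|\le\kappa$, and
hence
\begin{equation}\label{approx}
|u_l^*(\widehat X-z_l)|=|u_l^*Y(z_l)\Sigma^{1/2}|\le C\kappa,\qquad l=1,\dots,L.
\end{equation}

We may assume that $\mathcal E$ is not empty. We claim that then
\begin{equation}\label{indep}
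|W\gamma|\ge\frac{K\kappa}{2\sqrt L}\,|\gamma|\qquad\text{for all }\gamma\in\C^L .
\end{equation}
To see this, take any value of $\xi_j$ in $\mathcal E$. Choose $l$ with $|\gamma_l|$ maximal, and let
$g(z)=\prod_{k\ne l}\frac{z-z_k}K$. Each factor of $g(\widehat X)$ has norm at most one, and each
factor of $g(z_i)$ has modulus at most one. Replacing $\widehat X$ by $z_i$ in one factor at a time
and using \eqref{approx}, we get
\[
|u_i^*g(\widehat X)-g(z_i)u_i^*|\le CL\kappa/K,\qquad i=1,\dots,L .
\]
Now $g(z_i)=0$ for $i\ne l$, and $|g(z_l)|\ge(\rho/K)^{L-1}\ge K\kappa$. Therefore
\[
|W\gamma|\ge|(W\gamma)^*g(\widehat X)|\ge\big(K\kappa-CL^2\kappa/K\big)|\gamma_l|
\ge\tfrac12K\kappa\,|\gamma_l| .
\]
This proves \eqref{indep}.

In particular $W$ has rank $L$. Since $y_j(z_l)=\xi_j-z_l\Sigma^{-1/2}e_j$, there is a vector $b$,
not depending on $\xi_j$, such that $u_l^*y_j(z_l)=u_l^*(b+\xi_j)$ for all $l$. Let $\Pi$ be the
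orthogonal projection onto the range of $W$, and put $q=|\Pi(b+\xi_j)|^2$. By \eqref{indep}, on
$\mathcal E$ we have
\[
\frac{K\kappa}{2\sqrt L}\sqrt q\le|W^*(b+\xi_j)|\le\sqrt L\,\kappa,\qquad\text{so that}\qquad
q\le\frac{4L^2}{K^2}\le\frac L{2K}.
\]
But $\E q\ge\Tr\Pi/K=L/K$. By Lemma \ref{quad} and Markov's inequality,
\[
\Prob(\mathcal E)\le\Prob\big(q\le\tfrac12\E q\big)\le C_p(K\,\E q)^{-p/2}\le C_pL^{-p/2}.\qedhere
\]
\end{proof}

\begin{prop}[All columns]\label{all}
Fix $D\ge1$ and let $r=K^{-D}$. With high probability,
\[
\max_{|z-w|= r/K}|\det Y(z)|^2\ge e^{-CL^2\log K}Z_0 .
\]
\end{prop}

\begin{proof}
We keep the order of exposure defined at the point $w$ in Section \ref{sec:mart}. Put
\[
G_k(x)=\max_{|z-w|=x}\Gamma_{I_k}(Y(z)),\qquad x\ge0 .
\]
By the Cauchy--Binet formula, $\Gamma_{I_k}(Y(z))$ is a sum of squared moduli of polynomials in $z$.
It is therefore subharmonic, and $G_k$ is nondecreasing by the maximum principle.

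Let $\rho=r/(KL^2)$, $\kappa=(\rho/K)^L$ and $r_k=(k-K+L)L\rho$. Thus $r_{K-L}=0$ and $r_K=r/K$. Fix
$k$ with $K-L<k\le K$. For $l=1,\dots,L$, let $z_l$ maximize $\Gamma_{I_{k-1}}(Y(z))$ on the circle
$|z-w|=r_{k-1}+l\rho$; in case of a tie, take the smallest argument of $z-w$ in $[0,2\pi)$. These
points are $\cF_{k-1}$-measurable, and their mutual distances are at least $\rho$. Condition on
$\cF_{k-1}$ and on all hidden columns other than $\xi_{j_k}$, and apply Lemma \ref{many}. Outside
$\Omega^c$ and an event of probability at most $C_pL^{-p/2}$, there is an $l$ with
$d_{j_k}(z_l)>\kappa$. For this $l$, monotonicity and \eqref{dist} give
\[
G_k(r_k)\ge\Gamma_{I_k}(Y(z_l))\ge\kappa^2\,G_{k-1}(r_{k-1}+l\rho)\ge\kappa^2\,G_{k-1}(r_{k-1}).
\]
With high probability this holds for all $L$ values of $k$. Then
$G_K(r/K)\ge\kappa^{2L}\,\Gamma_{I_{K-L}}(Y(w))$. Since $\log(1/\kappa)\le CL\log K$, the claim
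follows from Proposition \ref{bulk}.
\end{proof}

\subsection{Proof of Theorem \ref{logdet}}

We abbreviate $h_r=h_r(w)$. It suffices to show that $\|h_r^\pm\|_p\le C_pL^2\log K$, because the
exponent $\epsilon$ in the definition of $L$ is arbitrary.

\vspace{5pt}

\noindent{\it The upper bound.}
Let $0\le r\le1/K$. We use Jensen's inequality in \eqref{defL}, Lemma \ref{second} with $R+1$ in place
of $R$, and the Lipschitz bound on $U$. They give
\[
\E e^{\cL_r(w)}\le\frac1{2\pi}\int_0^{2\pi}\E|P(w+re^{i\theta})|^2d\theta\le CKe^{KU(|w|^2)} .
\]
Hence $\Prob(h_r>x)\le CKe^{-x}$ for all $x$, and $\|h_r^+\|_p\le C_p\log K$.

\vspace{5pt}

\noindent{\it The lower bound for $r=K^{-D}$.}
If $|z-w|=r/K$, then $|z-\mu_j|\le(1+K^{-1})\max(|w-\mu_j|,r)$ for every $j$. By \eqref{defL}, this
implies $\log|P(z)|^2\le\cL_r(w)+2$. Proposition \ref{all}, \eqref{defY} and Lemma \ref{second}
therefore show that $h_r^-\le CL^2\log K$ with high probability. On the exceptional event we use
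$\cL_r(w)\ge2K\log r$, which gives $h_r^-\le K^2$. Thus $\|h_r^-\|_p\le CL^2\log K$.

\vspace{5pt}

\noindent{\it The lower bound for $r=0$.}
Assume \eqref{density}. Condition on all columns of $X$ except the $j$-th, and let $u$ be a unit vector
orthogonal to all $y_i(w)$ with $i\ne j$. Then $d_j(w)\ge|u^*y_j(w)|$. The quantity $u^*y_j(w)$ is an
affine function of the entries $X_{1j},\dots,X_{Mj}$, whose coefficients form the unit vector $u^*V$.
One coefficient has modulus at least $M^{-1/2}$. Conditioning on the other entries, we get
$\Prob(d_j(w)\le t)\le K^{C_0}M^{1/2}t$. So $\Theta=\max_j(\log d_j(w))^-$ satisfies
$\Prob(\Theta>x)\le K^Ce^{-x}$ for $x\ge0$, and $\|\Theta\|_p\le C_p\log K$. By \eqref{dist}, for every
$I\subset[K]$,
\[
\log|\det Y(w)|^2\ge\log\Gamma_I(Y(w))-2(K-|I|)\,\Theta .
\]
Take $I=I_{K-L}$. Then Proposition \ref{bulk} and Lemma \ref{second} give $h_0^-\le CL+2L\Theta$ with
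high probability. Taking $I=\emptyset$ gives $h_0^-\le CK+2K\Theta$ always. We use the second bound and
the Cauchy--Schwarz inequality on the exceptional event, and obtain $\|h_0^-\|_p\le C_pL\log K$. This
completes the proof of Theorem \ref{logdet}. \qed

\appendix

\section{Proof of Lemma \ref{lemU}}\label{app}

\noindent{\it Part (i).}
The function $\phi$ is strictly concave in $t$, and $\partial_t\phi=\av{\sigma/(s+t\sigma)}-1$. At
$t=0$ this derivative equals $1/s-1$. So $t(s)=0$ for $s\ge1$, while for $0\le s\le1$ the number $t(s)$
is the unique nonnegative solution of $\av{\sigma/(s+t\sigma)}=1$. By the implicit function theorem,
$t(s)$ is smooth on $[0,1]$. For $|z|<1$, differentiating the equation gives
$-t'(|z|^2)=\chi(z)$, and \eqref{defchi} shows that this lies in $[\tau,\tau^{-1}]$.

On both $[0,1]$ and $[1,\infty)$ we have, with $t=t(s)$,
\[
U'(s)=\av{\frac1{s+t\sigma}}\le\frac1\tau\av{\frac\sigma{s+t\sigma}}\le\frac1\tau,\qquad
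sU'(s)=1-t\av{\frac\sigma{s+t\sigma}}=1-t(s).
\]
Hence $U(|z|^2)$ is $C^1$, and it is smooth up to the unit circle from either side. Its distributional
Laplacian therefore has no singular part, and equals $4(sU')'=-4t'(s)=4\chi$. Finally,
$U(s)\ge\phi(s,1)\ge\log\tau-1$.

\vspace{5pt}

\noindent{\it Part (ii).}
By continuity, \eqref{sce} holds at $\omega=-y$ for $y>0$. There
$m_i=\int(x+y)^{-1}\rho_i(dx)$ is nonnegative and smooth in $y$. Put $s=|z|^2$, $b=1+m_1$ and
$d(\sigma)=s+yb(1+\sigma m_2)$. We claim that
\begin{equation}\label{three}
m_2(yb^2+s)=b,\qquad b\av{\sigma/d}=m_1,\qquad b\av{1/d}=m_2 .
\end{equation}
The first two identities are \eqref{sce}. The second gives
$1=\av{d/d}=(s+yb)\av{1/d}+ym_1m_2$, and the first can be written as $1=(s+yb)m_2/b+ym_1m_2$.
Comparing these proves the third.

Consider
\[
\Phi=\av{\log d}-ym_1m_2 .
\]
By \eqref{three}, $\av{(1+\sigma m_2)/d}=m_2$. So the partial derivatives of $\Phi$ in $m_1$ and $m_2$
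vanish, and its partial derivative in $y$ is $bm_2-m_1m_2=m_2$. Along the solution we thus have
$\Phi'(y)=\int(x+y)^{-1}\rho_2(dx)$. As $y\to\infty$ we have $m_1,m_2=O(1/y)$, and hence
$\Phi(y)-\log y\to0$. Also $ym_2\to1$ by \eqref{three}, so $\rho_2$ is a probability measure. For
$y_1>y$ it follows that
\[
\Phi(y)-\Phi(y_1)+\log y_1=\int\log\frac{x+y}{1+x/y_1}\,\rho_2(dx).
\]
Letting $y_1\to\infty$, monotone convergence gives $\Phi(y)=\int\log(x+y)\,\rho_2(dx)$.

It remains to let $y\downarrow0$. Put $t=ybm_2$. Then $d=s+yb+t\sigma$ and
$\Phi(y)=\phi(s+yb,t)+ym_2$. By \eqref{three}, $\partial_t\phi(s+yb,t)=-1/b$. Concavity shows that
$\phi(s+yb,t')\le\phi(s+yb,t)+t/b=\Phi(y)$ for every $t'\ge0$. Therefore
\[
U(s+yb)\le\Phi(y)\le U(s+yb)+ym_2 .
\]
Finally, \eqref{three} implies $ym_1m_2\le1$ and $\tau m_2\le m_1\le\tau^{-1}m_2$. So
$m_1,m_2=O(y^{-1/2})$, and both $yb$ and $ym_2$ tend to zero. Hence $\Phi(y)\to U(s)$, and monotone
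convergence gives $\int\log x\,\rho_2(dx)=U(s)$. \qed

\end{document}
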